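\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\fp}{\mathrm{f.p.}\!\!\int}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\begin{document}

\title{SPECTRUM AND DECAY OF THE $\pi K$ ATOM\\
AT FOURTH ORDER IN ISOSPIN BREAKING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complex energies of the S-levels of the $\pi^\pm K^\mp$ atom in
a non-relativistic effective field theory of QCD with photons. All corrections
through relative order $\alpha^4$ are included. The strong interaction and
$m_u-m_d$ enter without expansion, through one function that is fixed by the
on-shell S-wave amplitude. This extends the formula for the ground-state width
from order $\delta^{9/2}$ to order $\delta^{15/2}$ in isospin breaking, and the
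formula for the level energies from $\delta^4$ to $\delta^6$. The relativistic,
recoil and polarizability potentials combine into a single parameter and are
treated in closed form. The remaining correction is a Bethe logarithm at
non-integer principal quantum number, which we give as an explicit integral.
\end{abstract}

\section{Introduction}

A hadronic atom is bound by the Coulomb force at distances of a few hundred
fermi. On this scale the strong interaction is point-like, so the level shifts
and widths measure hadronic amplitudes at threshold. The DIRAC collaboration
has observed $\pi^\pm K^\mp$ atoms and found
$\tau=(5.5^{+5.0}_{-2.8})\cdot10^{-15}$\,s for the ground state \cite{dirac}.
This lifetime gives access to the isospin odd $\pi K$ scattering length $a_0^-$.

The relation between the atom and the scattering data is an expansion in a
parameter $\delta$, which stands for both $\alpha$ and $m_u-m_d$. Its leading
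term is due to Deser {\it et al.} \cite{deser}. With the effective Lagrangian
method of Refs.~\cite{cl,gglr}, Schweizer obtained the next term for the
$\pi K$ atom: the widths through $\delta^{9/2}$ and the energies through
$\delta^4$ \cite{schweizer}. The quasipotential calculation \cite{js} and the
review \cite{glr} have the same accuracy, and a recent study of protonium
\cite{hr} does not go further. Beyond this order only separate pieces are
known. Trueman's relation \cite{trueman,aj} is exact in the strong interaction,
but treats electromagnetism as a static Coulomb potential. Burgess {\it et al.}
studied contact interactions in the Klein--Gordon equation with a static source
\cite{burgess}. Jentschura evaluated the first-order change of the Bethe
logarithm under a contact potential \cite{jentschura}. Zatorski, Patk\'o\v s and
Pachucki obtained the levels with $l>1$ through $\alpha^6$ for arbitrary masses,
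without strong interactions \cite{zpp}.

Here we carry the relation for the S-levels three orders beyond
Ref.~\cite{schweizer}. Two observations make this possible. The long-range
potentials can be chosen independent of $l$, so the known levels with $l>1$
determine them also for $l=0$. Further, in the S-wave they are together
equivalent to an exactly solvable problem with a small non-integer angular
momentum. The main results are Eqs.~(\ref{master}), (\ref{S0}) and
(\ref{width}). They are derived in the Appendices.

We work in perturbative effective field theory, and remainders are orders in
the power counting, modulo logarithms. As in the formulae of
Ref.~\cite{schweizer}, the electron vacuum polarization is a separate
correction. Weak interactions are neglected.

\section{Non-relativistic Lagrangian}

We write $m_1=M_{\pi^+}$, $m_2=M_{K^+}$, $M=m_1+m_2$, $\mu=m_1m_2/M$ and
$\rho=\mu/M$. The total energy in the centre-of-mass frame is $z$.

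The $\pi^0K^0$ threshold lies below $M$ by $Q=0.66$\,MeV, which is of order
$\delta$. The binding energy, $\alpha^2\mu/2=2.9$\,keV, is of order $\delta^2$.
We may therefore integrate out all channels with neutral mesons, including
$\pi^0K^0\gamma$ and $K^0\gamma\gamma$. They leave complex local couplings in
the Lagrangian for the fields $\Phi_1=\pi^-$ and $\Phi_2=K^+$,
\begin{align}
\mathcal L={}&\tfrac12(\mathbf E^2-\mathbf B^2)
+\sum_{i=1,2}\Phi_i^\dagger\Big(iD_t-m_i+\frac{\mathbf D^2}{2m_i}
+\frac{\mathbf D^4}{8m_i^3}+2\pi\alpha_{Ei}\mathbf E^2+\cdots\Big)\Phi_i
\nonumber\\
&+(\Phi_1\Phi_2)^\dagger\,C(i\partial_t)\,(\Phi_1\Phi_2)+\cdots .
\end{align}
Here $\alpha_{Ei}=O(\alpha)$ are the electric polarizabilities. The equations
of motion trade the spatial derivatives in S-wave contact operators for time
derivatives, and turn the charge radii into contact terms. The S-wave contact
interaction is thus a single function $C(z)$, analytic for $|z-M|<Q$. We do not
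expand it. Since $\Phi_1\Phi_2$ is neutral, this vertex has no minimal coupling
to the photon.

We call a term of order $\alpha^j$ if it is smaller than the Coulomb
Hamiltonian by that factor, and we keep $j\le4$. Soft photons, with energy
$\alpha\mu$, generate potentials. Ultrasoft photons, with energy $\alpha^2\mu$,
are multipole expanded \cite{ps}. Soft loops attached to a contact vertex are
scaleless, because they see static charges at one point. Ultrasoft photons
first contribute at order $\alpha^3$, through the dipole coupling
$e\,\mathbf p\cdot\mathbf A/\mu$. The following effects lie beyond our accuracy.
\begin{enumerate}
\item[(i)] Higher multipoles, the recoil of the atom and relativistic
corrections inside the ultrasoft loop are of order $\alpha^5$. Two ultrasoft
photons give $\alpha^6$.
\item[(ii)] P-wave contact operators are of order $\alpha^3$. They reach an
S-level only inside the ultrasoft loop, hence at order $\alpha^6$. Their
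absorptive parts, due to $K^0\gamma$ and $\pi^0K^0$, cost at least one more
factor $\delta$.
\item[(iii)] The leading contact operator with a field strength,
$(\Phi_1\Phi_2)^\dagger\,\mathbf E\cdot(\Phi_1\mathbf D\Phi_2)$, is smaller than
the dipole coupling by $\alpha^5$.
\end{enumerate}

The on-shell amplitude depends only on $z$ and the momentum transfer. The
potential can therefore be chosen local, with coefficients that depend on $z$
but not on $l$. Following Todorov \cite{todorov}, we use the variables $x$ and
$\nu=1/\kappa$, defined by
\begin{equation}
x=\alpha\,\frac{z^2-m_1^2-m_2^2}{2z}\,r,\qquad
z^2=m_1^2+m_2^2+\frac{2m_1m_2\,\nu}{\sqrt{\nu^2+\alpha^2}} .
\label{znu}
\end{equation}
For $x>0$ the radial equation reads
\begin{equation}
-u''+\Big[\frac{l(l+1)}{x^2}-\frac2x+\kappa^2+v(x)\Big]u+2\Sigma u=0 .
\label{radial}
\end{equation}
The ultrasoft self-energy is, in atomic units and with $H=\mathbf p^2/2-1/x$,
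\begin{equation}
\Sigma=-\ab\ \fp_0^\infty d\omega\,\omega\;\mathbf p\cdot
\frac1{H+\kappa^2/2+\omega-i0}\,\mathbf p,\qquad \ab=\frac{2\alpha^3}{3\pi}.
\label{Sigma}
\end{equation}
The finite part (f.p.) is the constant term in the expansion of the integral at
large cutoff, see Appendix~B.

It remains to find $v$. The exchange of $j\ge2$ soft photons gives terms
$\alpha^j(z-M)^i r^{-c}$, which are of order $\alpha^{j+c+2i-2}$. Only $c\le4$
can occur at our accuracy. To fix the coefficients we use the levels of two
spinless particles with $l>1$, Eqs.~(7), (26) and (47) in the arXiv version of
Ref.~\cite{zpp}. These can be written as
\begin{equation}
z_{nl}=z^T_{nl}+\frac{\mu\alpha^2}{2}\Big\langle-\frac{7\rho\alpha^3}{3\pi x^3}
+\frac{\rho\alpha^4\,l(l+1)-\beta}{x^4}\Big\rangle
-\frac{4\mu\alpha^5}{3\pi n^3}\ln k_0(n,l)+O(\alpha^7),
\label{zpp}
\end{equation}
with $\beta=\alpha^3\mu^3(\alpha_{E1}+\alpha_{E2})=O(\alpha^4)$. Here $z^T_{nl}$
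is Eq.~(\ref{znu}) at $\nu=n-l-\frac12+[(l+\frac12)^2-\alpha^2]^{1/2}$, which is
the eigenvalue for $v=-\alpha^2/x^2$. The Bethe logarithm term is the
expectation value of $\Sigma$. The form (\ref{zpp}) follows from the published
one by expanding $z^T_{nl}$ and inserting
\[
\langle x^{-2}\rangle=\frac{2}{n^3(2l+1)},\quad
\langle x^{-3}\rangle=\frac{\langle x^{-2}\rangle}{l(l+1)},\quad
\langle x^{-4}\rangle=\frac{2[3n^2-l(l+1)]\langle x^{-3}\rangle}{n^2(2l-1)(2l+3)} .
\]
These values obey
$l(l+1)\langle x^{-4}\rangle=\langle\frac34x^{-4}+\frac32x^{-3}-\frac12\kappa^2x^{-2}\rangle$.
Hence $v=g_2/x^2+g_3/x^3+g_4/x^4$, with
\begin{equation}
g_2=-\alpha^2-\frac{\rho\alpha^4\kappa^2}{2},\quad
g_3=-\frac{7\rho\alpha^3}{3\pi}+\frac{3\rho\alpha^4}{2},\quad
g_4=\frac{3\rho\alpha^4}{4}-\beta .
\label{g}
\end{equation}
This solution is unique, because $\langle x^{-1}\rangle,\dots,\langle x^{-4}\rangle$
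are linearly independent rational functions of $l$. Factors $\ln r$ in the
potential are excluded, since they would produce $\ln\alpha$ in
Eq.~(\ref{zpp}). As $v$ does not depend on $l$, Eq.~(\ref{g}) holds for $l=0$
as well.

\section{Decay width of the $\pi K$ atom}

\subsection{Position of the pole}

The potentials affect the S-levels only through the combination
\begin{equation}
\lambda^2=\alpha^4-\frac{14\rho}{3\pi}\alpha^3+4\beta .
\label{lambda}
\end{equation}
We introduce the Jost function
\begin{equation}
J(\nu)=\frac12\sum_\pm\Big(1\pm\frac a\lambda\Big)j_{\pm\lambda}(\nu),\qquad
j_\lambda(\nu)=\Big(\frac{\nu+\lambda}{\nu-\lambda}\Big)^{1/4}
\frac{\nu^{-\lambda}}{\Gamma(1-\lambda-\nu)},
\label{J}
\end{equation}
which is even in $\lambda$. The function $a=a(z)$ is the renormalized contact
interaction and is analytic for $|z-M|<Q$.

{\it The complex energy $z_n$ of the $n$S level is given by Eq.~(\ref{znu}) with}
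\begin{equation}
\nu=\nu_n+\ab\,\B(\nu_n)+O(\alpha^5),\qquad J(\nu_n)=0,\qquad a=a(z_n),
\label{master}
\end{equation}
{\it where $\nu_n$ is the zero near $n$.} The function $\B$ contains no
parameters:
\begin{gather}
\B(\nu)=\frac1{h'(\nu)}\ \fp_0^\infty d\omega\,\omega P(\omega),\qquad
h(\nu)=\psi(1-\nu)+\frac1{2\nu}-\ln\nu,\label{B}\\
P(\omega)=\frac1{4k}\sum_{m=2}^\infty\frac{m(m^2-1)}{m-1/k}
\bigg[\int_{-t}^1d\xi\,(1-\xi^2)\,\xi^{m-2}
\Big(\frac{1+t\xi}{t+\xi}\Big)^{\nu}\bigg]^2 .\label{P}
\end{gather}
Here $\psi=\Gamma'/\Gamma$, $k=(2\omega+\kappa^2-i0)^{1/2}$ and
$t=(k-\kappa)/(k+\kappa)$. For $\nu\ge1$ the integral over $\xi$ is defined by
analytic continuation in $\nu$. Its poles at integer $\nu$ cancel against those
of $h'$. At these points $\Re\B(n)=-2\ln[k_0(n,0)/2]$.

\subsection{Matching}

Above threshold $\nu=i\eta$, with $\eta=1/p=\alpha/v_{\rm rel}$. For $p=O(1)$
the elastic S-wave $S$-matrix element is
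\begin{equation}
S_0=\exp\Big\{-ip\Big(\alpha^2+\lambda^2-\frac23\beta p^2\Big)
+2i\delta_{\rm us}\Big\}\,\frac{J(-i\eta)}{J(i\eta)}+O(\alpha^5).
\label{S0}
\end{equation}
The phase common to all partial waves is fixed by the asymptotic waves
$e^{\pm i(px+\eta\ln2px)}$. The ultrasoft phase $\delta_{\rm us}=O(\alpha^3)$ is
given in Eq.~(\ref{dus}). It carries the usual infrared divergence of an
elastic amplitude, while $a(z)$ is infrared finite.

The phase of $S_0$ determines $\Re a$. The imaginary part of $a$ is determined
by the S-wave annihilation probability
\begin{equation}
P_{\rm ann}=1-|S_0|^2-P_{\rm rad}.
\label{Pann}
\end{equation}
Here $P_{\rm rad}$, also given in Eq.~(\ref{dus}), is the probability that a
photon is emitted and the charged pair survives. By unitarity, $P_{\rm ann}$
vanishes for real $a$, up to the $O(\delta^7)$ terms of item (ii). The errors of
order $\alpha^5$ in Eq.~(\ref{Pann}) are therefore proportional to $\Im a$.

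The continuation of $a(z)$ to the levels covers a distance $\alpha^2\mu\ll Q$.
Equations (\ref{master}) and (\ref{S0}) thus express the atom in terms of
on-shell scattering data, to all orders in the chiral expansion and in
$m_u-m_d$. If the potentials $v$ and the ultrasoft term are dropped, then
$J=(1+ah)/\Gamma(1-\nu)$. This is Trueman's relation, with $a/(2\alpha\mu)$ the
Coulomb-modified scattering length at $z=M$.

\subsection{Expansion in $\delta$}

For the $\pi K$ atom, $\Re a=O(\delta)$ and $\Im a=O(\delta^{3/2})$, see
Eq.~(\ref{nlo}) below. The condition $J=0$ is equivalent to
$\tanh[\frac12\ln(j_\lambda/j_{-\lambda})]=-\lambda/a$, that is
\begin{equation}
-\frac1a=h+\frac{\lambda^2}{6}\Big(h''-\frac1{\nu^2}-2h^3\Big)+O(\lambda^4).
\label{hexp}
\end{equation}
The zero $\nu_n$ is analytic in $a$ and $\lambda^2$, because $J$ is analytic and
has a simple zero at $\nu=n$ for $a=\lambda=0$.

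With $\varphi(\nu)=\psi(\nu)+1/(2\nu)-\ln\nu$ we have
$h=\pi\cot\pi\nu+\varphi$. Thus $h(n+y)=1/y+\sum_k\varphi_ky^k$, where
\[
\varphi_0=\varphi(n),\quad \varphi_1=\varphi'(n)-\frac{\pi^2}3,\quad
\varphi_2=\frac{\varphi''(n)}2,\quad
\varphi_3=\frac{\varphi'''(n)}6-\frac{\pi^4}{45}.
\]
Solving Eqs.~(\ref{hexp}) and (\ref{master}) for $\Delta=n-\nu$ gives
$\Delta=\sum_{k=0}^5d_ka^k$, with
\begin{align}
d_0&=\lambda^2\varphi_0-\ab\B,\nonumber\\
d_1&=1-\lambda^2(\varphi_0^2+\varphi_1)+\ab\B',\nonumber\\
d_2&=-\varphi_0+\lambda^2\Big(\frac43\varphi_0^3+4\varphi_0\varphi_1
+\frac23\varphi_2+\frac1{6n^2}\Big)
-\ab\Big(\varphi_0\B'+\frac12\B''\Big),\nonumber\\
d_3&=\varphi_0^2+\varphi_1,\nonumber\\
d_4&=-\varphi_0^3-3\varphi_0\varphi_1-\varphi_2,\nonumber\\
d_5&=\varphi_0^4+6\varphi_0^2\varphi_1+4\varphi_0\varphi_2+2\varphi_1^2+\varphi_3 .
\label{d}
\end{align}
The function $\B$ and its derivatives are taken at $\nu=n$. The omitted terms
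are of order $\alpha^5$, $\alpha^3a^3$ and $a^6$.

The ground state cannot radiate. For $n=1$ the omitted terms are therefore real
when $a$ is real, again up to $O(\delta^7)$. They change $\Im\Delta$ by a
relative amount $O(\delta^5)$. Expanding Eq.~(\ref{znu}) about $\nu=1$, we have
$z_1=z|_{\nu=1}-\mu\alpha^2\sum_ke_ka^k$, where
\begin{align*}
\sum_ke_ka^k={}&\Delta+\tfrac32\Delta^2+2\Delta^3+\tfrac52\Delta^4+3\Delta^5
-(3-\rho)\alpha^2\big(\tfrac12\Delta+\tfrac54\Delta^2+\tfrac52\Delta^3\big)\\
&+\tfrac38(5-3\rho+\rho^2)\alpha^4\Delta .
\end{align*}
The total width $\Gamma_1=-2\,\Im z_1$ of the ground state is then
\begin{equation}
\boxed{\ \Gamma_1=2\alpha^2\mu\sum_{k=1}^5e_k\,\Im\big[a(z_1)^k\big]
+O(\delta^{17/2}).\ }
\label{width}
\end{equation}
The coefficients follow from Eq.~(\ref{d}) with $\varphi_0=\frac12-\gamma_E$,
$\varphi_1=-\frac32-\zeta(2)$, $\varphi_2=1-\zeta(3)$ and
$\varphi_3=-\frac56-\zeta(4)$. In rounded form they are
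\begin{align}
e_1&=1-\tfrac12(3-\rho)\alpha^2+\tfrac38(5-3\rho+\rho^2)\alpha^4
+2.907\lambda^2+\ab(\B'-3\B),\nonumber\\
e_2&=1+\gamma_E-1.289(3-\rho)\alpha^2+9.938\lambda^2
+\ab\big(3.077\B'-6.232\B-\tfrac12\B''\big),\nonumber\\
e_3&=-0.9073-1.124(3-\rho)\alpha^2,\qquad e_4=-6.971,\qquad e_5=0.484 .
\label{e}
\end{align}
All decay channels are contained in $\Im a$. The argument $z_1$ is found by
iteration. Each step gains a factor $\alpha^2\mu\,da/dz=O(\delta^{5/2})$.

For $n\ge2$, Eqs.~(\ref{znu}) and (\ref{d}) give the hadronic width, by which we
mean the part that vanishes with $\Im a$, to the same accuracy. The radiative
width is contained in $\Im\B$, but its relativistic corrections of order
$\alpha^7$ are not included.

\subsection{Comparison with next-to-leading order}

To first order in $\Re a$, Eqs.~(\ref{znu}) and (\ref{d}) give the hadronic width
\[
\Gamma_n=\frac{2\alpha^2\mu}{n^3}\,\Im a\,
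\Big\{1-2\,\Re a\Big[\psi(n)-\frac1n-\ln n\Big]\Big\}.
\]
The shift has the same bracket, with $\Re a$ in place of $2\,\Re a$. This is the
$n$-dependence found in Ref.~\cite{schweizer}. In terms of the threshold
amplitudes $\mathcal A=a_0^-+O(\delta)$ and $\mathcal A'=a_0^++a_0^-+O(\delta)$
defined there, the results agree for all $n$ with
\begin{align}
\Re a&=2\alpha\mu\mathcal A'\big[1-2\alpha\mu\mathcal A'(\ln\alpha+\gamma_E)\big]
+\alpha^2\Big[1-\rho-\frac23\mu^2\big(\langle r_\pi^2\rangle
+\langle r_K^2\rangle\big)\Big]+o(\delta^2),\nonumber\\
\Im a&=4\alpha\mu\,p^*\mathcal A^2\big[1+(p^*a_0^+)^2
-4\alpha\mu\mathcal A'(\ln\alpha+\gamma_E)+o(\delta)\big].
\label{nlo}
\end{align}
Here $p^*$ is the momentum of the $\pi^0K^0$ pair at energy $z$.

With $a_0^++a_0^-=0.135\,M_{\pi^+}^{-1}$ \cite{bdm} one has
$\Re a\simeq1.6\cdot10^{-3}$. Further, $\rho=0.172$,
$\lambda^2\simeq-9.6\cdot10^{-8}$ and $\ab=8.2\cdot10^{-8}$. The $\alpha^2$ term
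in $e_1$ changes the width by the relative amount $-7.5\cdot10^{-5}$. The term
with $e_3$ gives $-7\cdot10^{-6}$, and the $\lambda^2$ term in $e_1$ gives
$-3\cdot10^{-7}$.

\section{Energy splittings}

The energies of all S-levels are
\begin{equation}
\Re z_n=M+\mu\,\Re\Big[-\frac{\alpha^2}{2\nu^2}+\frac{(3-\rho)\alpha^4}{8\nu^4}
-\frac{(5-3\rho+\rho^2)\alpha^6}{16\nu^6}\Big]_{\nu=n-\Delta}+O(\delta^7),
\label{energy}
\end{equation}
with $\Delta$ from Eq.~(\ref{d}). The first omitted term does not depend on $a$.
No separation into strong and electromagnetic shifts is needed. The mass ratio
and the polarizabilities enter $\Delta$ only through $a$ and $\lambda^2$, so the
same coefficients (\ref{d}) apply to pionium.

Three known limits test the result.
\begin{enumerate}
\item At order $\alpha^5$ the coefficient $d_0$ contributes
\[
\frac{\mu\alpha^5}{\pi n^3}\Big\{\frac{14\rho}{3}\Big[\psi(n)+\frac1{2n}-\ln n\Big]
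-\frac43\ln\frac{k_0(n,0)}2\Big\}.
\]
This is the state dependence of the Lamb shift of S-levels, including
Salpeter's recoil term \cite{salpeter}. Only levels with $l>1$ were used as
input.
\item Set $\rho=\beta=\ab=0$ and $a=-\lambda$, with
$\lambda=(\frac14-\alpha^2)^{1/2}-\frac12$. Then $J=j_{-\lambda}$ and
$\nu_n=n+\lambda$, while
$S_0=e^{-i\pi\lambda}\Gamma(1+\lambda-i\eta)/\Gamma(1+\lambda+i\eta)$ to our
accuracy. These are the Klein--Gordon spectrum and phase shift.
\item For large $|\nu|$ one has $J\propto\Gamma(\nu)\sin\pi(\nu+\Delta_\infty)$,
with $\tan\pi\Delta_\infty=(a/\lambda)\tan\pi\lambda$. Hence
$n-\nu_n\to\Delta_\infty$. At threshold, $J(-i\eta)/J(i\eta)$ tends to
$e^{2\pi i\Delta_\infty}$ times the Coulomb $S$-matrix element. This is Seaton's
theorem \cite{seaton}.
\end{enumerate}

For a comparison with data, the electron vacuum polarization must be added
\cite{es}. To first order, a potential $V_{\rm vac}$ shifts $\nu$ by
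$\nu^3\langle V_{\rm vac}\rangle/(\alpha^2\mu)$, where the average is taken with
the wave function (\ref{u}). It gives a corresponding first-order term in the
phase shift. Since $\alpha\mu\simeq1.6\,m_e$, this correction is numerically
larger than the new terms. We have not worked out its interference with them.

\section{Summary}

We have derived the relation between the S-levels of the $\pi^\pm K^\mp$ atom
and the on-shell $\pi K$ amplitude through relative order $\alpha^4$. It gives
the ground-state width up to a remainder $O(\delta^{17/2})$,
Eq.~(\ref{width}), and the energies up to $O(\delta^7)$, Eq.~(\ref{energy}).
The remainders in Ref.~\cite{schweizer} are $O(\delta^5)$. The long-range
potentials reduce to the parameter $\lambda^2$, and the ultrasoft photons to one
universal function $\B$.

The improvement concerns the formula rather than the value of the lifetime. The
error of the prediction $\tau=(3.7\pm0.4)\cdot10^{-15}$\,s \cite{schweizer} is
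dominated by the scattering lengths and is unchanged. We have not computed
$a(z)$ in chiral perturbation theory beyond Eq.~(\ref{nlo}). The constants $\B'$
and $\B''$ are defined by Eqs.~(\ref{B}) and (\ref{P}), but we have not evaluated
them numerically.

\appendix

\section{Potentials and Jost function}

In this Appendix $l=0$ and $\Sigma$ is omitted. Its effect is additive, because
its interference with $v$ is of order $\alpha^5$.

\paragraph{Boundary condition.}
Summing the chain of contact vertices amounts to selecting one solution $\chi$
of the radial equation for $x>0$, see e.g.\ Refs.~\cite{holstein,burgess}. Order
by order in $v$, the equation has a basis of solutions that are fixed by their
expansions at $x=0$ and are entire in $\kappa^2$. The coefficients of $\chi$ in
this basis are analytic in $z$ wherever $C(z)$ is. A change in the subtraction
of the singular integrals at $x=0$ changes the basis by a matrix that is
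polynomial in $\kappa^2$, and only redefines these coefficients. The
substitutions below are also polynomial in $\kappa^2$ and preserve this
analyticity.

\paragraph{Reduction of the potential.}
Let $u''=Uu$. Direct differentiation shows that, to first order in a function
$f(x)$, the combination $u+fu'-\frac12f'u$ solves the same equation with
\[
U\to U+fU'+2f'U-\tfrac12f''' .
\]
For $U=\kappa^2-2/x$ and $f=-g_4/(3x)$, this makes the replacement
\begin{equation}
\frac{g_4}{x^4}\ \to\ -\frac{2g_4}{x^3}+\frac{2g_4\kappa^2}{3x^2}.
\label{step1}
\end{equation}
The phase shift is unchanged, since $f$ vanishes at infinity.

Next, a term $2x_0/x^2$ is removed by the translation $y=x+x_0$,
\begin{equation}
-\frac2x+\frac{2x_0}{x^2}=-\frac2y+\frac{2x_0^2}{y^3}+\frac{4x_0^3}{y^4}+O(x_0^4).
\label{step2}
\end{equation}
The original $S$-matrix element is $e^{2ipx_0}$ times the translated one.
Neither step changes the levels.

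Applied to Eq.~(\ref{g}), the two steps give $U=\kappa^2-2/y+g/y^3+O(\alpha^5)$,
with
\begin{equation}
x_0=\frac{g_2}2+\frac{g_4\kappa^2}3=-\frac{\alpha^2}2-\frac{\beta\kappa^2}3,\qquad
g=g_3-2g_4+2x_0^2=\frac{\lambda^2}2 ,
\label{phys}
\end{equation}
and $\lambda^2$ as in Eq.~(\ref{lambda}). The terms $\rho\alpha^4$ cancel in both
expressions.

Now consider the auxiliary potential $v=\lambda(\lambda+1)/x^2$. We apply
Eq.~(\ref{step2}) with the translation $x_1=\lambda(\lambda+1)/2$. We then apply
Eq.~(\ref{step1}) with $g_4=4x_1^3$, and translate once more. The result has the
same reduced form, with coupling and total translation
\begin{equation}
2x_1^2-8x_1^3=\frac{\lambda^2}2+O(\lambda^4),\qquad
x_\lambda=\frac{\lambda+\lambda^2}2+\frac{\lambda^3\kappa^2}6+O(\lambda^4).
\label{aux}
\end{equation}
Since $\lambda^4=O(\alpha^6)$, the physical and auxiliary problems are
equivalent. They have the same levels, and
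$S_0=e^{2ip(x_0-x_\lambda)}S_{\rm aux}$. The steps are algebraic, so $\lambda$
may be imaginary. The use of a non-integer index to describe a singular
potential is familiar from the theory of polarization forces \cite{osr}.

\paragraph{Solution.}
The auxiliary equation has the solutions $f_+=x^{1+\lambda}(1+\cdots)$ and
$f_-=x^{-\lambda}(1+x/\lambda+\cdots)$, both entire in $\kappa^2$. We define
$a(z)$ by writing the selected solution as
\begin{equation}
\chi=(a+\lambda)f_--(a-\lambda)\sqrt{1-\lambda^2\kappa^2}\;
\frac{c_\lambda}{\lambda}f_+,\qquad
c_\lambda=\frac{4^\lambda\,\Gamma(1-2\lambda)}{\Gamma(2+2\lambda)} .
\end{equation}
This is regular at $\lambda=0$, where it becomes the usual boundary condition
$\chi=a[1-2x(\ln2x+2\gamma_E-1)]+2x+\cdots$.

The decaying solution is the Whittaker function
\[
W_{\nu,\lambda+1/2}(2\kappa x)=\frac{\Gamma(1+2\lambda)}{2^\lambda}
\bigg[\frac{\nu^\lambda f_-}{\Gamma(1+\lambda-\nu)}
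-\frac{c_\lambda}{\lambda}\,
\frac{(1+\lambda/\nu)\,\nu^{-\lambda}f_+}{\Gamma(1-\lambda-\nu)}\bigg].
\]
Up to a factor that depends only on $\lambda$, its Wronskian with $\chi$ is
\begin{equation}
\sqrt{1-\lambda^2\kappa^2}\;\Big(\frac{\nu+\lambda}{\nu-\lambda}\Big)^{1/4}J(\nu).
\label{wr}
\end{equation}
The levels are therefore the zeros of $J$.

For $\nu=\pm i\eta$ the Whittaker function tends to
$e^{\pi\eta/2}e^{\pm i(px+\eta\ln2px)}$. Hence $S_{\rm aux}$ is the ratio of the
values of (\ref{wr}) at $-i\eta$ and $i\eta$,
\[
S_{\rm aux}=e^{i\arctan\lambda p}\,J(-i\eta)/J(i\eta).
\]
With $\kappa^2=-p^2$, Eq.~(\ref{aux}) gives
$2px_\lambda=\arctan\lambda p+p\lambda^2+O(\lambda^4)$. The odd powers of
$\lambda$ cancel, and with Eq.~(\ref{phys}) we obtain Eq.~(\ref{S0}) apart from
$\delta_{\rm us}$. This relation is even in $\lambda$. The function $a$ thus
depends on $\lambda^2$ only, and it is real in the absence of absorption.

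\section{Ultrasoft photons}

\paragraph{Level shift.}
We treat $\Sigma$ as a perturbation of the eigenstate of the Coulomb and contact
interactions, at fixed $a$. No small denominators then occur, and the second
order is $O(\alpha^6)$. The unperturbed wave function is
\begin{equation}
u=\Gamma(1-\nu)W_{\nu,1/2}(2\kappa x)
=x\int_\kappa^\infty dq\,e^{-qx}\Big(\frac{q+\kappa}{q-\kappa}\Big)^\nu .
\label{u}
\end{equation}
At small $x$ it behaves as $1-2x(\ln2x+2\gamma_E-1+h)$. The Wronskian of $u$ and
$\partial u/\partial\kappa^2$ then gives $\int u^2dx=-\nu^3h'$.

The momentum operator maps $u$ to the P-wave function $Du=u'-u/x$. We define
\begin{equation}
\K=-\frac12\frac{d^2}{dx^2}+\frac1{x^2}-\frac1x+\frac{\kappa^2}2,\qquad
P(\omega)=\big\langle Du\big|(\K+\omega-i0)^{-1}\big|Du\big\rangle .
\label{Pdef}
\end{equation}
The eigenvalue $-1/(2\nu^2)$ moves by $\langle u|\Sigma|u\rangle/\int u^2dx$.
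Therefore $\nu$ moves by $\ab\B(\nu)$, with $\B$ as in Eq.~(\ref{B}). This is
Eq.~(\ref{master}).

To evaluate $P$ we use the Sturmian expansion \cite{hostler}. The functions
$s_m=x^2e^{-kx}L^3_{m-2}(2kx)$, $m\ge2$, obey $(\K+\omega)s_m=(mk-1)s_m/x$ and
\[
\int_0^\infty\frac{s_m^2}{x}\,dx=\frac{m(m^2-1)}{(2k)^4},\qquad
\int_0^\infty s_m\,xe^{-qx}dx=m(m^2-1)\frac{(q-k)^{m-2}}{(q+k)^{m+2}} .
\]
From Eq.~(\ref{u}) we have
$Du=-\int_\kappa^\infty dq\,q\,[(q+\kappa)/(q-\kappa)]^\nu\,xe^{-qx}$. Inserting
this and substituting $\xi=(q-k)/(q+k)$ gives Eq.~(\ref{P}). The terms of the
series decrease as $m^{-2}$.

As a check, at $\nu=1$ the normalized function is
\[
\frac{P}{\int u^2dx}=\frac{(1-t^2)^4}{4k}\sum_{m\ge2}
\frac{m(m^2-1)\,t^{2m-4}}{m-1/k}.
\]
It equals $3/2$ at $\omega=0$, which is the Thomas--Reiche--Kuhn sum rule. At
large $\omega$ it tends to $\langle\mathbf p^2\rangle/\omega=1/\omega$.

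For $\nu<2$ the operator $\K$ is positive, and $\B$ is real and analytic. Near an
integer $n\ge2$, the $n$P level adds a term of the form $(\nu-n)^3\ln(\nu-n)$.
The second-order Taylor expansion used in Eq.~(\ref{d}) is therefore valid for
every $n$.

\paragraph{The divergences are local.}
Write $u=u_0+u_1$, where $u_0$ is the small-$x$ series of $u$, truncated at a
high order and multiplied by a smooth cutoff function. Then $u_0$ is linear in
$h$ and polynomial in $\kappa^2$, and $u_1$ vanishes to high order at $x=0$. We
call a quantity local if it is at most quadratic in $h$ and polynomial in
$\kappa^2$.

Consider first the part of $P$ that is bilinear in $u_0$. Rescaling $x$ by
$\omega^{-1/2}$ and expanding in the Coulomb potential gives an asymptotic series
in $\omega^{-1/2}$ and $\ln\omega$. Its coefficients are local.

In the rest of $P$ the resolvent may be expanded, which gives
\[
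\frac1\omega\langle Du_1|D(u_1+2u_0)\rangle
-\frac1{\omega^2}\langle\K Du_1|D(u_1+2u_0)\rangle+O(\omega^{-3}).
\]
The first term yields a pure linear divergence in Eq.~(\ref{B}), which is part of
the mass renormalization. In the second term we use $\K Du=-u/x^2$. It implies
that $Du\,\K Du=-\frac12[(u/x)^2]'$ is a total derivative, so that
\[
\langle\K Du_1|D(u_1+2u_0)\rangle=\lim_{\epsilon\to0}
\Big[\frac{u_0(\epsilon)^2}{2\epsilon^2}-\int_\epsilon^\infty Du_0\,\K Du_0\,dx\Big].
\]
This is local as well.

It follows that $\int^\Omega d\omega\,\omega P$ has an asymptotic expansion in
$\Omega^{1/2}$ and $\ln\Omega$, whose constant term defines the finite part. All
logarithmic divergences are local. Another subtraction scheme, such as
dimensional regularization, adds $c_0+c_1h+c_2h^2$ to the finite part, with $c_i$
polynomial in $\kappa^2$. On the unperturbed solution $h=-1/a$, so this is an
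analytic redefinition of $a(z)$. It cancels between Eqs.~(\ref{master}) and
(\ref{S0}), which use the same prescription.

\paragraph{Scattering states.}
Normalize the unperturbed solution as
$\chi\to\sin(px+\eta\ln2px+\delta_0)$, and set $\chi_+=e^{i\delta_0}\chi$.
First-order perturbation theory and the golden rule give
\begin{equation}
\delta_{\rm us}=\frac{2\ab}{p}\ \fp_{\omega_0}^\infty d\omega\,\omega P_\chi(\omega),
\qquad
P_{\rm rad}=\frac{8\pi\ab}{p}\int_{\omega_0}^\infty d\omega\,\omega\,
\langle D\chi_+|\delta(\K+\omega)|D\chi_+\rangle .
\label{dus}
\end{equation}
Here $P_\chi$ is the form (\ref{Pdef}) with $u$ replaced by $\chi$, without
complex conjugation. The integrals over $x$ are damped adiabatically. The
volume-divergent term of $P_\chi$ is proportional to $1/\omega$. It is the free
self-energy and is removed by the mass renormalization. The infrared cutoff
$\omega_0$ on the photon energy is the same as in the amplitude to which one
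matches.

\end{document}
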